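\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{On the homology of $GL_2$ over elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\X}{{\mathcal X}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\zq}{{\mathbb Q}}
\newcommand{\zr}{{\mathbb R}}
\newcommand{\uk}{k^\times}
\newcommand{\gla}{GL_2(A)}
\newcommand{\glk}{GL_2(k)}
\newcommand{\glf}{GL_2(F)}
\newcommand{\pgla}{PGL_2(A)}
\newcommand{\pglk}{PGL_2(k)}
\newcommand{\pglf}{PGL_2(F)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Let $A$ be the ring of functions on an affine Weierstrass cubic over an
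infinite field $k$, and let $F$ be its fraction field. A theorem of
Knudson asserts that $H_\bullet(\gla,\zz)$ and $H_\bullet(\glk,\zz)$ have
the same image in $H_\bullet(\glf,\zz)$. We show that this is false as
stated, already for $y^2=x^3-x$ over $\zq$, and we give a short proof of
the corrected statement: the first image is the sum of the second and a
group killed by $2$. Equality holds after inverting $2$, and it holds
integrally in characteristic $2$ and for $PGL_2$. The proof needs neither
a list of orbits on the Bruhat--Tits tree nor the classification of vector
bundles. The applications to rational $K$-theory remain valid.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

One way to approach the $K$-theory of a curve is through the homology of
linear groups of small rank. For the affine line, the structure of
$GL_2$ is given by Nagao's theorem, which has a very short proof
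\cite[II.1.6]{serre}. For an elliptic curve the known arguments are much
longer.

S.~Takahashi \cite{takahashi} found by matrix calculations a fundamental
domain on the Bruhat--Tits tree, together with all of its stabilizers.
K.~Knudson used this list to compute the homology of $PGL_2$
\cite{knudsonpgl}. In \cite{knudson} he went on to conjugate the relevant
stabilizers into the constant matrices, and he drew consequences for
$K$-theory. Later M.~Wendt \cite{wendt3} explained the domain and the
homology computation in terms of Atiyah's classification of vector bundles.

Our setting is that of \cite{knudson}. Fix an infinite field $k$ and an
affine curve
$$E:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k,$$
with coordinate ring $A$ and function field $F$. Homology has integer
coefficients unless others are shown. Put
\begin{align*}
I_n&=\operatorname{im}\{H_n(\gla)\to H_n(\glf)\},\\
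J_n&=\operatorname{im}\{H_n(\glk)\to H_n(\glf)\}.
\end{align*}
Theorem 1.1 of \cite{knudson} states that $I_n=J_n$ for all $n$.
{\em In this generality the statement is false:} we show in
Proposition \ref{counter} that $I_2\ne J_2$ for $y^2=x^3-x$ over $\zq$.
What we prove is therefore the following corrected form.

\begin{theorem}\label{mainthm}
For every $n$ we have $I_n=J_n+T_n$, where $T_n$ is a subgroup with
$2T_n=0$, and $T_n=0$ if $k$ has characteristic $2$. In particular,
$H_\bullet(\gla,M)$ and $H_\bullet(\glk,M)$ have the same image in
$H_\bullet(\glf,M)$ for $M=\zz[1/2]$ and $M=\zq$, and also for $M=\zz$
in characteristic $2$.
\end{theorem}

The group $T_n$ is given by formula (\ref{tn}) below. It comes from the
scalar matrices, and for $\pgla=\gla/\uk$ we recover Knudson's integral
result \cite[Corollary 5.2]{knudson} in full.

\begin{theorem}\label{pglthm}
The groups $H_\bullet(\pgla)$ and $H_\bullet(\pglk)$ have the same image
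in $H_\bullet(\pglf)$.
\end{theorem}

\noindent{\bf Remark.} Smoothness of $E$ plays no part in the proofs of
these theorems, so they cover singular cubics as well.

\medskip

The simplification rests on one observation. The stabilizer of a vertex
$v$ of the tree is the unit group of a finite dimensional algebra $R_v$.
Along every edge one of the two algebras is properly contained in the
other, and $R_v^\times$ is transitive on the edges which descend from $v$.
It follows formally that the ascending paths from a lowest vertex make up
a fundamental domain. We never have to find out what its vertices are or
how they correspond to points of $E$, and we do not compute the homology
of $\pgla$. Beyond standard facts about trees and amalgams, the two
theorems use one outside result, the theorem of Nesterenko--Suslin on
affine groups. It does not involve the curve, and it is also used in
\cite{knudson}.

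The domain so obtained and its lowest vertex are Takahashi's, and the idea
of conjugating inside $\glf$ is Knudson's. The description of stabilizers
by endomorphism algebras is due to Serre \cite[II.2]{serre}; their possible
shapes are known for all smooth curves \cite{ms,wendt2}. Our dimension
count is an elementary form of Riemann--Roch and Serre duality, similar in
spirit to Mumford's parity argument \cite{mumford}. The passage from
transitivity on edges to a fundamental domain is modelled on the case of
the affine line.

Section \ref{filt} gives the consequences for $K$-theory, and Section
\ref{torsion} contains a lemma on conjugation and the counterexample.
The two theorems are proved in Sections \ref{structure}--\ref{mainproof}.

\section{The Rank Filtration}\label{filt}

We first check that the applications in \cite{knudson} survive the
correction. By the Milnor--Moore theorem \cite{milmor},
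$H_\bullet(GL(R),\zq)$ is the free graded commutative algebra on its
primitive elements, and those of degree $n\ge1$ form
$K_n(R)_\zq=K_n(R)\otimes\zq$. The primitive elements which come from
$H_n(GL_m(R),\zq)$ form the subspace $r_mK_n(R)_\zq$.

\begin{cor}[Knudson]\label{rank}
The spaces $r_2K_n(A)_\zq$ and $r_2K_n(k)_\zq$ have the same image in
$K_n(F)_\zq$. If $E$ is smooth and $k$ is a number field, then
$r_2K_2(A)_\zq=0$.
\end{cor}

\begin{proof}
By Theorem \ref{mainthm}, an element of $r_2K_n(A)_\zq$ has the same image
over $F$ as some $\eta\in H_n(GL(k),\zq)$ coming from $\glk$.
Specialization at the point at infinity splits
$K_\bullet(k)\to K_\bullet(F)$ \cite[V.6]{weibel}. Thus
$H_\bullet(GL(k),\zq)\to H_\bullet(GL(F),\zq)$ is an injective map of
coalgebras, and $\eta$ is primitive because its image is. This gives one
inclusion, and the other is clear. For the last claim, recall that $K_2$
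of a number field is torsion. Hence $K_2(k)_\zq=0$, and
$K_2(A)_\zq\to K_2(F)_\zq$ is injective by the localization sequence.
\end{proof}

\section{The Integral Case}\label{torsion}

Write $C_\bullet(G)$ for the bar complex computing $H_\bullet(G)$, and
$c\mapsto c^g$ for the map on chains induced by $a\mapsto g^{-1}ag$.
We identify $F^\times$ with the scalar matrices. Multiplication
$\glf\times F^\times\to\glf$ is a homomorphism, so it gives a product
$$H_1(\glf)\otimes H_{n-1}(F^\times)\longrightarrow H_n(\glf).$$
Conjugation does not change the class of a cycle. The next lemma says what
it does to a chain whose boundary is scalar.

\begin{lemma}\label{twist}
Let $g\in\glf$ and $c\in C_n(\glf)$, and suppose that $z=\partial c$ lies
in $C_{n-1}(\uk)$. Then $c^g-c$ is a cycle with class $[g]\cdot[z]$, and
this class is killed by $2$.
\end{lemma}

\begin{proof}
The usual homotopy
$$s[b_1|\cdots|b_m]=\sum_{j=0}^m(-1)^j
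[b_1|\cdots|b_j|g|b_{j+1}^g|\cdots|b_m^g]$$
satisfies $c^g-c=\partial sc+s\partial c$. As the entries of $z$ are
central, $sz$ is the shuffle product of $[g]$ and $z$, which represents
$[g]\cdot[z]$ \cite[V.5]{brown}. This proves the first claim. Let $u$ be
the scalar matrix with entry $\det g$. The determinant identifies
$H_1(\glf)$ with $F^\times$, so $2[g]=[u]$. The first claim, applied to
$u$, now gives $2[g]\cdot[z]=[c^u-c]=0$.
\end{proof}

\begin{prop}\label{counter}
For the curve $y^2=x^3-x$ over $k=\zq$ we have $I_2\ne J_2$.
\end{prop}

\begin{proof}
The matrix
$$g=\mat{x^2}{y}{y}{x}$$
has determinant $x$, and the product of any two of its entries lies in
$xA$. Therefore $g^{-1}\glk g\subset\gla$. The scalar $-1$ is the
commutator of $\diag(1,-1)$ and the transposition matrix, so
$[-1]=\partial c$ for some $c\in C_2(\glk)$. Then $c^g-c$ is a cycle of
$\gla$, and Lemma \ref{twist} shows that $I_2$ contains
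$$\xi=[g]\cdot[-1]=[\diag(x,1)]\cdot[-1].$$
This is the image of the fundamental class of the torus under the
homomorphism $\zz^2\to\glf$ which sends the generators to $\diag(x,1)$
and $-1$.

The polynomial $x^3-x$ is positive on $(1,\infty)$ and on $(-1,0)$.
Sending $x$ to a transcendental number in the first or the second interval,
we get embeddings $\sigma_0,\sigma_1:F\to\zr$. Let
$w_2\in H^2(GL_2(\zr),\zz/2)$ be the second Stiefel--Whitney class of the
standard flat bundle. Since the two embeddings agree on $k$, the classes
$\sigma_0^*w_2$ and $\sigma_1^*w_2$ take equal values on $J_2$.

Let $u_1,u_2$ be the standard basis of $H^1(\zz^2,\zz/2)$. The flat bundle
on the torus defined by $\sigma_j$ is a sum of two line bundles, whose
first Stiefel--Whitney classes are $ju_1+u_2$ and $u_2$. Its second class
is $(ju_1+u_2)u_2=ju_1u_2$. Hence $\langle\sigma_j^*w_2,\xi\rangle=j$
for $j=0,1$, and so $\xi\notin J_2$.
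\end{proof}

The step of \cite{knudson} which fails is the passage from $PGL_2$ to
$GL_2$ in its Section 6. Two maps into a spectral sequence may have the
same image on $E^2$ without having the same image on the abutment.

\medskip

\noindent{\bf Remark.} The same curve is a counterexample over every
infinite field of characteristic $\ne2$. The class $\xi\in I_2$ is defined
as before. The homomorphism $h\mapsto\diag(h,\det h^{-1})$ carries it to
the symbol $\{x,-1\}$ in $H_2(SL(F))=K_2(F)$ \cite[\S8]{milnor}. If this
symbol came from $K_2(k)$, specialization at $(1,0)$ would show that it
vanishes. By a theorem of Suslin \cite[\S3]{suslin}, in a field of
characteristic $\ne2$ the relation $\{f,-1\}=0$ forces $f$ to be a square
times an element algebraic over the prime field. So $x$ would be a constant
times the square of a function with a single simple pole, which is
impossible in genus one. Thus the integral statement holds for all curves
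over $k$ exactly when $k$ has characteristic $2$.

\section{The Structure of $\gla$}\label{structure}

We turn to the proofs of the theorems. Let $\cO\subset F$ be the valuation
ring at infinity, with uniformizer $t=x/y$. Its residue field is $k$, so
$k$ is algebraically closed in $F$. The monomials $x^i$ and $x^iy$ form a
basis of $A$, and their pole orders are $0,2,3,4,\dots$, each occurring
once. Hence
\begin{equation}\label{gap}
F=A\oplus kt^{-1}\oplus t\cO.
\end{equation}
In particular $A\cap t^{-1}\cO=k$, $A^\times=\uk$, and $A+\cO$ is a
hyperplane in $F$. We use nothing else about the curve.

The vertices of the Bruhat--Tits tree $\X$ are the homothety classes of
$\cO$-lattices in $F^2$. The neighbors of $v=[L]$ are the classes $[L']$
with $tL\subsetneq L'\subsetneq L$; they correspond to the lines in the
plane $L/tL$ \cite[II.1.1]{serre}. Put
$$\Lambda_v=\operatorname{End}_{\cO}(L)\subset M_2(F),\qquad
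R_v=M_2(A)\cap\Lambda_v.$$
The characteristic polynomial of an element of $R_v$ has coefficients in
$A\cap\cO=k$, so it can be computed on $L/tL$. The group $\Gamma=\gla$ has
determinants in $\uk$. It therefore acts on $\X$ without inversion, and
the stabilizer of $v$ is
$\Gamma_v=R_v^\times=\{\alpha\in R_v:\det\alpha\ne0\}$.

\begin{lemma}\label{edge}
Each $R_v$ is finite dimensional over $k$. If $v$ and $w$ are adjacent,
then one of $R_v$, $R_w$ is properly contained in the other.
\end{lemma}

\begin{proof}
For an $\cO$-lattice $\Lambda\subset M_2(F)$, let $h^0(\Lambda)$ and
$h^1(\Lambda)$ be the $k$-dimensions of the kernel and cokernel of
$\Lambda\to M_2(F)/M_2(A)$. By (\ref{gap}), both equal $4$ for
$\Lambda=M_2(\cO)$. The intersection of two lattices has finite codimension
in each, so these numbers are always finite. Enlarging $\Lambda$ by one
dimension raises $\chi=h^0-h^1$ by one.

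Put $P=\Lambda_v+\Lambda_w$. In a suitable basis of $F^2$,
$$\Lambda_v=\mat{\cO}{\cO}{\cO}{\cO},\quad
\Lambda_w=\mat{\cO}{t^{-1}\cO}{t\cO}{\cO},\quad
P=\mat{\cO}{t^{-1}\cO}{\cO}{\cO}.$$
Thus $\chi(\Lambda_v)=\chi(P)-1=\chi(\Lambda_w)$. Since $\X$ is connected
and $\chi(M_2(\cO))=0$, we get $\chi(\Lambda_v)=0$ for all $v$, and so
$\chi(P)=1$.

An element of $M_2(A)\cap P$, with entries
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in this basis,
has determinant in $A\cap t^{-1}\cO=k$. Hence $bc\in\cO$, which forces
$b\in\cO$ or $c\in t\cO$. This shows that $M_2(A)\cap P=R_v\cup R_w$.
A vector space is never the union of two proper subspaces, so we may assume
that $R_v\subseteq R_w=M_2(A)\cap P$.

Let $\lambda:F\to k$ be a linear form with kernel $A+\cO$. For
$\alpha\in R_v$, the form $\beta\mapsto\lambda(\tr\alpha\beta)$ on $M_2(F)$
vanishes on $M_2(A)$, $\Lambda_v$ and $\Lambda_w$, because each of these
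rings contains $\alpha$ and has its traces in $A$ or in $\cO$. The form is
nonzero if $\alpha\ne0$, because $\tr\alpha\beta$ then takes every value
in $F$. Therefore
$$\dim R_v\le h^1(P)=h^0(P)-1=\dim R_w-1.\qedhere$$
\end{proof}

For adjacent vertices with $R_v\subsetneq R_w$, we say that $w$ is
{\em above} $v$ and that $v$ is {\em below} $w$. The action of $\Gamma$
respects this relation. For any neighbor $w$ of $v=[L]$, the algebra
$R_v\cap R_w$ consists of the elements of $R_v$ which preserve the
corresponding line in $L/tL$. So $w$ is above $v$ exactly when that line
is stable under $R_v$. Preserving a line is one linear condition, so the
dimension changes by exactly one along each edge.

\begin{lemma}\label{down}
The group $\Gamma_v$ is transitive on the neighbors below $v$.
\end{lemma}

\begin{proof}
Let $ke_1$ and $ke_2$ be distinct lines in $L/tL$, neither stable under
$R_v$. As $R_v$ is not a union of two proper subspaces, some
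$\alpha\in R_v$ preserves neither line. After we subtract a scalar, its
matrix in the basis $e_1,e_2$ is
$\left(\begin{smallmatrix}0&b\\c&d\end{smallmatrix}\right)$ with $bc\ne0$.
Then $\alpha\in\Gamma_v$, and $\alpha$ takes $ke_1$ to $ke_2$.
\end{proof}

Following Takahashi, let $o=[m\cO^2]$, where
$m=\left(\begin{smallmatrix}t&t^{-1}\\0&1\end{smallmatrix}\right)$.
We claim that $R_o=k$. Suppose that $a,b,c,d\in A$ and that
$$m^{-1}\mat{a}{b}{c}{d}m=
\mat{a-ct^{-1}}{bt^{-1}+(a-d)t^{-2}-ct^{-3}}{ct}{d+ct^{-1}}$$
has entries in $\cO$. By (\ref{gap}), the lower left entry gives $c\in k$,
the diagonal then gives $c=0$ and $a,d\in k$, and the upper right entry
gives $b=0$ and $a=d$. This proves the claim.

Let $\D$ be the subtree of $\X$ formed by all ascending paths which start
at $o$. Every vertex $v\ne o$ of $\D$ has a unique predecessor on such a
path.

\begin{prop}\label{domain}
The tree $\D$ maps isomorphically onto $\Gamma\backslash\X$.
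\end{prop}

\begin{proof}
An edge at a vertex $v$ of $\D$ either ascends, and then lies in $\D$, or
descends, and then is $\Gamma_v$-equivalent to the edge from $v$ to its
predecessor. So $\Gamma\D$ contains all edges at each of its vertices,
and hence $\Gamma\D=\X$.

Now let $\gamma v=v'$ with $v,v'\in\D$ and $\gamma\in\Gamma$. We show that
$v=v'$ by induction on $\dim R_v=\dim R_{v'}$. If the dimension is $1$,
both vertices are $o$. Otherwise they have predecessors $u,u'$. By Lemma
\ref{down} we can multiply $\gamma$ by an element of $\Gamma_{v'}$ to
arrange that $\gamma u=u'$. Then $u=u'$ by induction, so
$\gamma\in\Gamma_u\subset\Gamma_v$ and $v=v'$. An edge of $\D$ is
determined by its ends, so distinct edges are inequivalent too.
\end{proof}

A group acting on a tree with a subtree as fundamental domain is the
colimit of the vertex and edge stabilizers of that subtree
\cite[I.4.5, Theorem 10]{serre}. For each neighbor $l$ of $o$, let $\D(l)$
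be the {\em branch} formed by the ascending paths from $l$, and let $G_l$
be the colimit of the stabilizers of $\D(l)$. The vertex $o$ and the edges
at $o$ have stabilizer $\uk$. Hence $\Gamma$ is the amalgam of the $G_l$
along the scalars:
\begin{equation}\label{amalgam}
\Gamma=\mathop{\ast}\nolimits_{\uk}G_l.
\end{equation}
In particular the $G_l$ are subgroups of $\Gamma$, and any two of them
meet in $\uk$.

\section{The Map $H_\bullet(\pgla)\to H_\bullet(\pglf)$}\label{map}

Let $B^+$ and $B^-$ be the groups of upper and lower triangular matrices
in $\glf$ whose diagonal entries lie in $\uk$. One change of basis serves
for a whole branch.

\begin{lemma}\label{basis}
For each $l$ there is $g_l\in\glf$ such that every group
$g_l^{-1}\Gamma_wg_l$, $w\in\D(l)$, is contained in one of $\glk$, $B^+$,
$B^-$.
\end{lemma}

\begin{proof}
We must choose a basis of $F^2$; the $e_{ij}$ will denote its matrix
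units. Call $v$ {\em split} if $R_v$ contains an idempotent of rank one.
This is so whenever an element of $R_v$ has two distinct eigenvalues in
$k$. A vertex $v\in\D(l)$ with two neighbors above it is split. Indeed,
$R_v$ then acts on $L/tL$ by diagonal matrices, and these are not all
scalar because $v$ also has a neighbor below it.

(1) Suppose that $\D(l)$ has a split vertex, and let $v$ be one nearest to
$l$. The branch does not fork before $v$, so each of its algebras $R_w$ is
contained in $R_v$ or contains $R_v$. It is enough to treat the latter.
Choose the basis so that $e_{11}\in R_v$. Since $R_w$ contains $e_{11}$
and $e_{22}$ and has its traces in $k$,
$$R_w=\mat{k}{U}{U'}{k}$$
for $k$-subspaces $U,U'\subset F$ with $UU'\subseteq k$. If $U$ or $U'$ is
zero, then $\Gamma_w$ lies in $B^-$ or $B^+$. Otherwise $U=kf$ and
$U'=kf^{-1}$ for some $f\in F^\times$. If a second vertex gives $f'$ in
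this way, then $f/f'=\tr(fe_{12}\cdot f'^{-1}e_{21})$ is the trace of an
element of $M_2(A)$, and so is $f'/f$. Hence $f/f'\in A^\times=\uk$.
Rescaling one basis vector therefore turns all such $R_w$ into $M_2(k)$,
and it preserves $B^\pm$.

(2) Suppose that no vertex of $\D(l)$ is split. As $R_o=k$, we have
$R_l=k\oplus k\alpha$ for some $\alpha$. If $\alpha$ has no eigenvalue in
$k$, then no neighbor is above $l$, so $\D(l)=\{l\}$. We then take a basis
in which $\alpha$ is its companion matrix, which lies in $M_2(k)$.
Otherwise $\alpha$ has a double eigenvalue in $k$. Subtracting it, we may
choose the basis so that $\alpha=e_{12}$. For $w\in\D(l)$ and
$\beta\in R_w$, the element $e_{12}\beta\in R_w$ has determinant $0$ and
trace $\beta_{21}$. Since $w$ is not split, $\beta_{21}=0$. The diagonal
entries of $\beta$ are then algebraic over $k$, so they lie in $k$. Thus
$\Gamma_w\subset B^+$.
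\end{proof}

Put $B^\pm_k=B^\pm\cap\glk$ and form the amalgam
$$\Pi=B^-\ast_{B^-_k}\glk\ast_{B^+_k}B^+,$$
with its natural map $\pi:\Pi\to\glf$. Since $B^+\cap B^-\subset\glk$, the
inclusions of the three factors into $\Pi$ agree wherever the factors
overlap in $\glf$. So Lemma \ref{basis} gives compatible homomorphisms
$\Gamma_w\to\Pi$, $w\in\D(l)$, and hence a homomorphism
\begin{equation}\label{lift}
\varphi_l:G_l\longrightarrow\Pi,\qquad
\pi\varphi_l(\gamma)=g_l^{-1}\gamma g_l,
\end{equation}
which is the identity on $\uk$.

\begin{lemma}\label{pi}
The inclusions $\glk\to\Pi$ and $\pglk\to\Pi/\uk$ induce isomorphisms on
homology.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 1.11]{nessus}: if $V$ is a
vector space over an infinite field $k$, with $\uk$ acting by scalars, then
$\uk\to V\rtimes\uk$ is an isomorphism on integral homology. (Infinite
dimensional $V$ are covered by a direct limit.) The inclusion
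$B^\pm_k\subset B^\pm$ is the product of
$k\rtimes\uk\subset F\rtimes\uk$ with the group of scalars $\uk$. So it is
a homology isomorphism, both before and after we divide by the scalars.
Now apply the Mayer--Vietoris sequence twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pglthm}]
By (\ref{amalgam}), $\pgla$ is the free product of the groups $G_l/\uk$,
so its homology is generated by theirs. By (\ref{lift}), each map
$G_l/\uk\to\pglf$ is conjugate to one which factors through $\Pi/\uk$.
Inner automorphisms act trivially on homology, so the theorem follows from
Lemma \ref{pi}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}

We repeat the last argument on chains, keeping track of the scalars.
We may assume that $n\ge1$. Define
\begin{equation}\label{tn}
T_n=\sum_l\,[g_l]\cdot N_l,\qquad
N_l=\ker\{H_{n-1}(\uk)\to H_{n-1}(G_l)\}.
\end{equation}
Lemma \ref{twist} gives $2T_n=0$, and Lemma \ref{pi} gives
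$\pi_*H_n(\Pi)=J_n$.

The Mayer--Vietoris theorem for the amalgam (\ref{amalgam}) says that the
inclusion $\sum_lC_\bullet(G_l)\subset C_\bullet(\Gamma)$ is a homology
isomorphism. (See \cite[II.7]{brown} for two factors; the general case
follows by induction and a direct limit.) So any class in $H_n(\Gamma)$ is
represented by a finite sum $\sum c_l$ with $c_l\in C_n(G_l)$. The
boundaries $z_l=\partial c_l$ add up to zero. Since distinct $G_l$ meet in
$\uk$, each $z_l$ lies in $C_{n-1}(\uk)$, and $[z_l]\in N_l$. In
$C_n(\glf)$ we have
$$\sum_lc_l=\pi\Bigl(\sum_l\varphi_l(c_l)\Bigr)
-\sum_l\bigl(c_l^{g_l}-c_l\bigr).$$
The chain $\sum\varphi_l(c_l)$ has boundary $\sum z_l=0$, so the first
term on the right represents an element of $J_n$. By Lemma \ref{twist},
the second represents $\sum[g_l]\cdot[z_l]\in T_n$. Hence
$I_n\subseteq J_n+T_n$.

For the reverse inclusion, it is clear that $J_n\subseteq I_n$. Let
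$[z]\in N_l$, say $z=\partial c$ with $c\in C_n(G_l)$. Then
$z=\partial\varphi_l(c)$ bounds in $\Pi$, so by Lemma \ref{pi} we have
$z=\partial c'$ for some $c'\in C_n(\glk)$. Now $\varphi_l(c)-c'$ is a
cycle of $\Pi$ and $c-c'$ is a cycle of $\Gamma$. Their images in
$H_n(\glf)$ both lie in $I_n$, and they differ by
$[c^{g_l}-c]=[g_l]\cdot[z]$. Thus $T_n\subseteq I_n$, and $I_n=J_n+T_n$.
The statements for $\zz[1/2]$ and $\zq$ follow because these rings are
flat over $\zz$.

Finally, let $k$ have characteristic $2$. The determinant $G_l\to\uk$
restricts to squaring on the scalars. To see that $N_l=0$, it is therefore
enough to show that squaring induces an injection on $H_\bullet(\uk)$. By
a direct limit we may replace $\uk$ by a finitely generated subgroup
$S\times\zz^r$, where $S$ is finite of odd order. The homology of this
group is the sum of the groups $H_p(S)\otimes\bigwedge^q\zz^r$. These have
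no $2$-torsion, and squaring acts on each as $2^q$ times an automorphism.
So the map is injective, and $T_n=0$. \qed

\end{document}
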